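\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\per}{\operatorname{per}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dimnuc}{\operatorname{dim}_{\mathrm{nuc}}}
\newcommand{\dimnucone}{\operatorname{dim}_{\mathrm{nuc}}^{+1}}

\title[Nuclear dimension for flows: a short proof]
{A short proof of finite nuclear dimension for $C^*$-algebras associated to topological flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

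\begin{abstract}
We give a short proof of the theorem of Hirshberg and Wu that
$C_0(Y)\rtimes\R$ has finite nuclear dimension for every flow on a locally
compact Hausdorff space $Y$ of finite covering dimension $d$. The proof lowers
their bound from $5d^2+12d+6$ to $4d+3$. It uses no long thin covers. Instead,
the long orbits are cut into arcs by a single slowly varying function, which is
obtained from a generic continuous function by taking maxima and minima along
the flow.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Winter and Zacharias \cite{WZ} defined nuclear dimension in order to extend
covering dimension from spaces to $C^*$-algebras. Its finiteness is the
regularity hypothesis in the classification of simple nuclear $C^*$-algebras,
and so one would like to know which crossed products have this property. For
actions of $\Z$ on finite dimensional spaces, it was established by Toms and
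Winter \cite{TW} in the minimal case, by Szab\'o \cite{Szabo} in the free case,
and by Hirshberg and Wu \cite{HW17} in general.

Free flows were treated by Hirshberg, Szab\'o, Winter and Wu \cite{HSWW}.
Hirshberg and Wu \cite[Section~8]{HW21} then proved that an arbitrary flow on a
locally compact Hausdorff space $Y$ of covering dimension $d$ satisfies
\[
 \dimnuc(C_0(Y)\rtimes\R)\le (d+1)(5d+7)-1=5d^2+12d+6 .
\]
Their proof starts from the long thin covers of Bartels, L\"uck and Reich
\cite{BLR}, in the form given by Kasprowski and R\"uping \cite{KR}. The covers
are turned into colored Lipschitz partitions of unity by way of nerve
complexes, and these are combined with conditional expectations onto groupoid
algebras of tubes. Enstad, Favre and Raum \cite{EFR} simplified some of these
arguments while extending the free case to Lie groups of polynomial growth, and
Hirshberg and Wu \cite{HW23} later handled non-free actions of many discrete
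groups. Both of these works also rest on long covers of controlled
multiplicity.

The aim of this paper is to prove the theorem on flows without such covers.
Under the same hypotheses, and with no countability assumption, we obtain in
Theorem~\ref{thm:main} the estimate
\[
 \dimnuc(C_0(Y)\rtimes\R)\le 4d+3 .
\]
The proof relies only on the general facts listed in Section~\ref{sec:prelim}.
The same estimate follows for orientable line foliations
(Corollary~\ref{cor:foliation}).

Here is an outline. As in \cite{HW17,HW21}, we fix a large number $R$ and
separate the orbits of period at most $R$ from the rest. On a compact set of
points of period greater than $R$, we construct one function $v$ which varies
slowly along the flow and yet takes both values $0$ and $1$ on every nonempty
closed invariant subset (Section~\ref{sec:long}). To do so, we take a generic
function $f$ and let $\widehat f$ be its maximum over a sliding time window.
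The places where $f$ is locally largest are then far, in time, from the places
where $\widehat f$ is locally smallest, and $v$ interpolates between the two.

From $v$ we get an almost invariant partition of unity
$h_0^2+h_1^2+h_2^2=1$. The function $h_0$ is concentrated near the short
orbits. Each of $h_1$ and $h_2$ is supported well inside a compact set
containing no orbit. Such a set is a union of orbit arcs of bounded length, and
its space of arcs is Hausdorff and at most $d$-dimensional. One lemma on
$C(X)$-algebras then applies to all three pieces. The short orbits give fibers
of nuclear dimension one and cost $2(d+1)$ colors (Section~\ref{sec:short}).
The arcs give fibers of nuclear dimension zero, so $h_1$ and $h_2$ cost $d+1$
colors each (Section~\ref{sec:arcs}).

Several ingredients are borrowed. Section~\ref{sec:short} follows the strategy
of \cite{HW17,HW21}, whose patching step is the extension argument of
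\cite[Proposition~2.9]{WZ}. The dimension estimate for the space of short
orbits appears in \cite{KR,HW21} for second countable spaces. The lemma on
$C(X)$-algebras is essentially due to Carri\'on \cite{Carrion}, and local
sections go back to Whitney \cite{Whitney}. We include proofs of all of these.
Orbit-breaking subalgebras originate with Putnam \cite{Putnam}. For actions of
$\Z$, a pair of them is used to bound nuclear dimension in \cite{TW}, and
likewise in the work of Guentner, Willett and Yu on dynamic asymptotic
dimension \cite{GWY}. The closest precedent for our treatment of long orbits is
\cite{ALSS}, where free actions of virtually cyclic groups are handled by
combining this method with the marker property. Proposition~\ref{prop:osc}
takes the place of the marker property. Gutman's proof of the latter
\cite{Gutman} proceeds by induction over a cover, whereas ours is a single
perturbation of the kind used in Jaworski-type embedding theorems. To our
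knowledge, the sliding maximum argument, the use of the space of arcs in this
setting, and the linear bound for arbitrary flows are new.

\section{Preliminaries}\label{sec:prelim}

Until Section~\ref{sec:main}, $Y$ is a \emph{compact} Hausdorff space with
$\dim Y\le d$, equipped with a flow, and $B=C(Y)\rtimes\R$. We write the flow
as $(y,t)\mapsto y+t$, and put $W+J=\{y+t : y\in W,\ t\in J\}$. The period of
$y$ is $\per(y)=\inf\{t>0 : y+t=y\}\in[0,\infty]$. For $R>0$, let
\[
 Y_{\le R}=\{y : \per(y)\le R\},\qquad Y_{>R}=Y\setminus Y_{\le R}.
\]
Both sets are invariant. The first is closed, since it consists of the points
fixed by some $t\in[R/2,R]$.

A continuous function $h$ on $Y$ is \emph{$\delta$-flat} if
$|h(y+t)-h(y)|\le\delta|t|$ for all $y$ and $t$. Flat functions come from the
usual averaging trick.

\begin{lem}\label{lem:urysohn}
Let $L>0$, and let $W_0,W_1\subseteq Y$ be closed sets with
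$(W_0+[-L,L])\cap W_1=\varnothing$. Then there is a $(1/L)$-flat function
$v\colon Y\to[0,1]$ equal to $0$ on $W_0$ and to $1$ on $W_1$.
\end{lem}

\begin{proof}
The compact sets $W_0+[0,L]$ and $W_1+[0,L]$ are disjoint. Choose a continuous
$g\colon Y\to[0,1]$ equal to $0$ on the first and to $1$ on the second, and put
$v(y)=\frac1L\int_0^L g(y+s)\,ds$.
\end{proof}

We use the following standard facts about crossed products; see
\cite{Williams}. The algebra $B$ is the completion of $C_c(Y\times\R)$, with
operations
\[
 (ab)(y,t)=\int a(y,s)\,b(y+s,t-s)\,ds,\qquad
 b^*(y,t)=\overline{b(y+t,-t)},
\]
in the norm $\|b\|=\sup_{y\in Y}\|\pi_y(b)\|$. Here $\pi_y(b)$ is the operator
on $L^2(\R)$ with kernel $(s,t)\mapsto b(y+s,t-s)$. The representations $\pi_y$
and $\pi_{y+t}$ are unitarily equivalent through translation by $t$. Functions
in $C(Y)$ act as multipliers by $(gbh)(y,t)=g(y)b(y,t)h(y+t)$. We have
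$\|b\|\le\|b\|_1:=\int\sup_y|b(y,t)|\,dt$, and therefore
\begin{equation}\label{eq:comm}
 \|[h,b]\|\le\delta r\|b\|_1
 \quad\text{if $h$ is $\delta$-flat and $\supp b\subseteq Y\times[-r,r]$.}
\end{equation}
If $Z$ is closed and invariant, then $C_0(Y\setminus Z)\rtimes\R$ is an ideal
in $B$ with quotient $C(Z)\rtimes\R$. If $Z$ is a fixed point or a periodic
orbit, this quotient is isomorphic to $C_0(\R)$ or to $C(\T)\otimes\K$,
respectively.

Next we list what is needed from dimension theory. Let $X$ be a compact
Hausdorff space. For (D1)--(D3) see \cite[Chapter~3]{Pears}, and for (D4) see
\cite[Section~1]{KW}.
\begin{enumerate}
\item[(D1)] Closed subsets of $X$ have dimension at most $\dim X$. If $X$ is a
 finite union of closed sets of dimension at most $d$, then $\dim X\le d$.
\item[(D2)] If $X'\subseteq X$ is closed, and $X'$ and all compact subsets of
 $X\setminus X'$ have dimension at most $d$, then $\dim X\le d$.
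\item[(D3)] If $\dim X\le d$, then the nowhere vanishing maps are dense in
 $C(X,\R^{d+1})$.
\item[(D4)] If $\dim X\le d$, then subordinate to any open cover of $X$ there
 is a finite partition of unity which splits into $d+1$ families, each
 consisting of pairwise orthogonal functions.
\end{enumerate}

We abbreviate ``completely positive contractive'' to c.p.c. A map between
$C^*$-algebras is \emph{$n$-colored} if it has the form
$\sum_{j=1}^n\varphi_j\circ\psi_j$, where $\psi_j$ is a c.p.c.\ map into a
finite dimensional $C^*$-algebra $A_j$ and $\varphi_j$ is a c.p.c.\ order zero
map on $A_j$. Write $\dimnucone=\dimnuc+1$. By definition, $\dimnucone(D)\le n$
if and only if $\mathrm{id}_D$ is a point-norm limit of $n$-colored maps. Such
maps have norm at most $n$, so it is enough to approximate on a set with dense
linear span. Besides Arveson's extension theorem, we use the following.
\begin{enumerate}
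\item[(N1)] A c.p.c.\ order zero map from a finite dimensional $C^*$-algebra
 into a quotient $D/I$ lifts to a c.p.c.\ order zero map into $D$
 \cite[Proposition~1.2.4]{Winter}.
\item[(N2)] Nuclear dimension does not increase on passing to ideals or
 quotients. It is $1$ for $C_0(\R)$ and $C(\T)\otimes\K$, and it is $0$ for
 $C^*$-algebras of compact operators, these being AF \cite[Section~2]{WZ}.
\end{enumerate}

Finally, a \emph{$C(X)$-algebra} is a $C^*$-algebra $D$ with a unital
$*$-homomorphism from $C(X)$ to the center of $M(D)$. Its fiber at $x$ is
$D_x=D/\overline{C_0(X\setminus\{x\})D}$. For $b\in D$, the function
$x\mapsto\|b_x\|$ is upper semicontinuous and has supremum $\|b\|$
\cite[Appendix~C]{Williams}.

\begin{lem}[cf.\ \cite{Carrion}]\label{lem:bundle}
Let $X$ be compact Hausdorff with $\dim X\le d$, and let $D$ be a
$C(X)$-algebra with $\dimnucone(D_x)\le n$ for all $x$. Then
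$\dimnucone(D)\le n(d+1)$.
\end{lem}

\begin{proof}
Let $F\subseteq D$ be finite and let $\eps>0$. For each $x$, (N1) gives an
$n$-colored map $\theta_x\colon D\to D$ with $\|(\theta_x(b)-b)_{x'}\|<\eps$
for $b\in F$ and $x'=x$. The inequality persists for $x'$ in an open
neighborhood $U_x$ of $x$. Take a partition of unity $(g_i)$ as in (D4), with
$\supp g_i\subseteq U_{x_i}$, and put $\theta=\sum_i g_i\theta_{x_i}$. Computing
in each fiber gives $\|\theta(b)-b\|\le\eps$ for $b\in F$. The functions in
each of the $d+1$ families are central and orthogonal, so the corresponding
part of the sum is $n$-colored, through direct sums of the finite dimensional
algebras involved. Hence $\theta$ is $n(d+1)$-colored.
\end{proof}

\section{Oscillating functions for flows without short periods}\label{sec:long}

In this section we construct the function $v$ described in the introduction.
We begin with the classical construction of local sections.

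\begin{defn}
Let $a>0$. An \emph{$a$-section at $y$} is a compact set $S\ni y$ such that
$(S+t)\cap S=\varnothing$ for $0<t\le a$, and $S+[-r,r]$ is a neighborhood of
$y$ for every $r>0$.
\end{defn}

\begin{lem}\label{lem:section}
If $0<a<\per(y)$, then every neighborhood of $y$ contains an $a$-section
at~$y$.
\end{lem}

\begin{proof}
Choose $g\in C(Y,\R)$ with $g(y+a)>g(y)$, and set
$\tau(z)=\int_0^a g(z+s)\,ds$. The derivative of $t\mapsto\tau(z+t)$ is
$g(z+t+a)-g(z+t)$. So there are $\delta\in(0,a)$ and a compact neighborhood $V$
of $y$, inside the given one, such that $t\mapsto\tau(z+t)$ is strictly
increasing on $[-\delta,\delta]$ for all $z\in V$. Since
$y\notin y+[\delta,a]$, we can shrink $V$ so that
$V\cap(V+[\delta,a])=\varnothing$. Then $S=\{z\in V : \tau(z)=\tau(y)\}$ is
disjoint from $S+t$ for $0<t\le a$. If $r>0$ is small, then all $z$
sufficiently close to $y$ satisfy $z+[-r,r]\subseteq V$ and
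$\tau(z-r)<\tau(y)<\tau(z+r)$. By the intermediate value theorem, these points
lie in $S+[-r,r]$.
\end{proof}

For the rest of this section, fix $L>0$, put $R=(3d+5)L$, and let
$K\subseteq Y_{>R}$ be compact. For $f\in C(Y,\R)$, define the \emph{sliding
maximum} $\widehat f\in C(Y,\R)$ by
\[
 \widehat f(y)=\max_{|t|\le L}f(y+t).
\]

\begin{lem}\label{lem:generic}
There is $f\in C(Y,\R)$ such that, for every $y\in K$, the function
$\widehat f$ is nonconstant on $y+[-R,R]$.
\end{lem}

\begin{proof}
Let $S$ be an $R$-section. For $f\in C(Y,\R)$, define
\[
 \Delta f\colon S\to\R^{d+1},\qquad
 \Delta f(z)=\big(\widehat f(z+3jL)-\widehat f(z)\big)_{j=1}^{d+1}.
\]
The set of $f$ for which $\Delta f$ vanishes nowhere is open in $C(Y,\R)$. We
show that it is dense. Given $f$, by (D1) and (D3) there is an arbitrarily
small $\eta=(\eta_1,\dots,\eta_{d+1})\in C(S,\R^{d+1})$ such that
$\Delta f+\eta$ vanishes nowhere. Put $\eta_0=0$. The flow embeds
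$S\times[-L,(3d+4)L]$ into $Y$, because this interval has length $R$. So
Tietze's theorem gives $g\in C(Y,\R)$ with $\|g\|\le\max_j\|\eta_j\|$ and
\[
 g(z+3jL+t)=\eta_j(z)\qquad(z\in S,\ |t|\le L,\ 0\le j\le d+1).
\]
As $g$ is constant on each of the windows over which a maximum is taken, we
have $\Delta(f+g)=\Delta f+\eta$. This proves density.

By Lemma~\ref{lem:section}, there are finitely many $R$-sections $S$ such that
the sets $S+[-L,L]$ cover $K$. Choose $f$ in the intersection of the
corresponding dense open sets. Given $y\in K$, there is a point
$z\in y+[-L,L]$ in one of these sections. The points $z+3jL$, for
$0\le j\le d+1$, lie in $y+[-R,R]$, and $\widehat f$ is not constant on them.
\end{proof}

\begin{prop}\label{prop:osc}
There is a $(1/L)$-flat function $v\colon Y\to[0,1]$ which takes both values
$0$ and $1$ on every nonempty closed invariant subset of $K$.
\end{prop}

\begin{proof}
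With $f$ as in Lemma~\ref{lem:generic}, consider the closed sets
\begin{align*}
 W_0&=\{y\in K : f(y+t)\le f(y)\text{ for }|t|\le 2R\},\\
 W_1&=\{y\in K : \widehat f(y+t)\ge\widehat f(y)\text{ for }|t|\le R\}.
\end{align*}
A nonempty closed invariant set $E\subseteq K$ meets $W_0$ where $f|_E$ is
largest, and it meets $W_1$ where $\widehat f|_E$ is smallest. By
Lemma~\ref{lem:urysohn}, it remains to check that
$(W_0+[-L,L])\cap W_1=\varnothing$.

Suppose that $y\in W_1$ and $z=y+s\in W_0$, with $|s|\le L$. Since
$R+2L\le2R$, we have
\[
 \widehat f(y+t)\le f(z)\le\widehat f(y)\le\widehat f(y+t)
 \qquad\text{for }|t|\le R .
\]
Thus $\widehat f$ is constant on $y+[-R,R]$, contrary to the choice of $f$.
\end{proof}

\section{Flows with bounded periods}\label{sec:short}

We now turn to the short orbits. Fix any $R>0$ and put $Z=Y_{\le R}$.

\begin{lem}\label{lem:short}
We have $\dimnucone(C(Z)\rtimes\R)\le2(d+1)$.
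\end{lem}

\begin{proof}
The orbit relation on $Z$ is a continuous image of $Z\times[0,R]$, so it is
closed, and $X=Z/\R$ is compact Hausdorff. Invariant functions make
$C(Z)\rtimes\R$ into a $C(X)$-algebra. Its fibers are the crossed products of
the individual orbits, and these have nuclear dimension $1$. By
Lemma~\ref{lem:bundle}, it suffices to show that $\dim X\le d$.

Let $q\colon Z\to X$ be the quotient map. For $n\ge0$, put $Z_n=Y_{\le R/2^n}$
and $X_n=q(Z_n)$. Fix $n$ and let $a=R/2^{n+1}$. There is an $a$-section $S$ at
each point of $Z_n\setminus Z_{n+1}$. Two points on an orbit of period at most
$2a$ differ by a time at most $a$, so $q$ is injective on $S\cap Z_n$. Hence
$\dim q(S\cap Z_n)\le d$. If $T\subseteq X_n\setminus X_{n+1}$ is compact, then
finitely many sets $S+[-1,1]$ cover $q^{-1}(T)$, so finitely many sets
$q(S\cap Z_n)$ cover $T$. Thus $\dim T\le d$ by (D1).

By (D2) and induction on $n$, every compact subset of $X\setminus X_n$ has
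dimension at most $d$. The set $X'=\bigcap_nX_n$ is homeomorphic to the set of
fixed points, so $\dim X'\le d$. A compact set disjoint from $X'$ is disjoint
from some $X_n$, and one more use of (D2) gives $\dim X\le d$.
\end{proof}

The approximations for this quotient of $B$ can be spread over a neighborhood
of~$Z$.

\begin{prop}\label{prop:short}
Let $F\subseteq B$ be finite and let $\eps,\delta>0$. There are a $\delta$-flat
function $u\colon Y\to[0,\pi/2]$ with $\supp u\subseteq Y_{>R}$ and a
$2(d+1)$-colored map $\theta\colon B\to B$ such that
\[
 \|\theta(b)-\cos(u)\,b\cos(u)\|<\eps\qquad\text{for all }b\in F .
\]
\end{prop}

\begin{proof}
Let $\Lambda$ be the directed set of pairs $\lambda=(C,m)$, where
$C\subseteq Y_{>R}$ is compact and $m$ is a positive integer. The compact set
$C+[-m,m]$ misses some closed neighborhood of $Z$. So Lemma~\ref{lem:urysohn}
gives a $(2/m)$-flat function $u_\lambda\colon Y\to[0,\pi/2]$ which vanishes
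near $Z$ and equals $\pi/2$ on $C$. Put $e_\lambda=\cos(u_\lambda)$ and
$I=C_0(Y_{>R})\rtimes\R$. Then $e_\lambda b\to0$ for $b\in I$, and
$[e_\lambda,b]\to0$ for $b\in B$ by \eqref{eq:comm} and density.

Let $Q$ be the quotient of $\ell^\infty(\Lambda,B)$ by the ideal of nets
tending to zero. The formula $\Phi(b+I)=[(e_\lambda be_\lambda)_\lambda]$
defines a c.p.c.\ map $\Phi\colon B/I\to Q$. It has order zero, since
$\Phi(a+I)\Phi(b+I)=[(e_\lambda^2\,ab\,e_\lambda^2)_\lambda]$ vanishes when
$ab\in I$. By Lemma~\ref{lem:short}, there is a $2(d+1)$-colored map
$\sum_j\varphi_j\circ\psi_j$ on $B/I$ which moves each element of the image of
$F$ by less than $\eps$. Use (N1) to lift each $\Phi\circ\varphi_j$ to a
c.p.c.\ order zero map $(\varphi_{j,\lambda})_\lambda$ into
$\ell^\infty(\Lambda,B)$. The maps
$\theta_\lambda(b)=\sum_j\varphi_{j,\lambda}(\psi_j(b+I))$ are
$2(d+1)$-colored, and
$\limsup_\lambda\|\theta_\lambda(b)-e_\lambda be_\lambda\|<\eps$ for $b\in F$.
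Take $u=u_\lambda$ and $\theta=\theta_\lambda$ for $\lambda$ large enough.
\end{proof}

\section{Subalgebras associated to a compact set without orbits}\label{sec:arcs}

Throughout this section, $K=C+[-r,r]$, where $C\subseteq Y$ is compact and
$r>0$, and we assume that \emph{$K$ contains no orbit}. Let
\[
 G_K=\{(y,t)\in Y\times\R : y+st\in K\text{ for all }s\in[0,1]\}
\]
be the set of orbit segments lying in $K$. It is closed under concatenation and
reversal of segments. Hence the functions in $C_c(Y\times\R)$ which vanish
outside $G_K$ form a $*$-algebra, whose closure in $B$ we denote by $B_K$. For
the same reason, declaring $y\sim y+t$ for $(y,t)\in G_K$ defines an
equivalence relation on $K$. We call its classes \emph{arcs}, and let
$q\colon K\to X_K=K/{\sim}$ be the quotient map.

The compact sets $\{y : y+[-n,n]\subseteq K\}$ decrease and have empty
intersection, so one of them is empty. Thus the segments in $K$ have bounded
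length and $G_K$ is compact. It follows that $\sim$ is closed, so $X_K$ is a
compact Hausdorff space.

\begin{lem}\label{lem:arcs}
We have $\dim X_K\le d$.
\end{lem}

\begin{proof}
Let $y\in C$. Since the forward orbit of $y$ leaves $K$, there is $a$ with
$0<a<\per(y)$ and $y+a\notin K$. By Lemma~\ref{lem:section}, there is an
$a$-section $S$ at $y$ with $(S+a)\cap K=\varnothing$. A segment in $K$ which
runs forward from a point of $S$ has length less than $a$, so it cannot return
to $S$. Hence $q$ is injective on $S\cap K$, and $\dim q(S\cap K)\le d$.

Choose finitely many such sections so that the sets $S+[-r,r]$ cover $C$. Every
arc contains $z+[-r,r]$ for some $z\in C$, and therefore meets one of these
sections. Now apply (D1).
\end{proof}

\begin{prop}\label{prop:arcs}
We have $\dimnucone(B_K)\le d+1$.
\end{prop}

\begin{proof}
For $g\in C(X_K)$, let $\widetilde g\in C(Y)$ be an extension of $g\circ q$. On
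$G_K$ we have $\widetilde g(y)=\widetilde g(y+t)=g(q(y))$. So for $b\in B_K$,
the element $gb:=\widetilde gb=b\widetilde g$ lies in $B_K$ and does not depend
on the extension. This makes $B_K$ a $C(X_K)$-algebra. By
Lemmas~\ref{lem:bundle} and~\ref{lem:arcs} and (N2), it suffices to show that
each fiber is a quotient of a $C^*$-algebra of compact operators.

For $z\in Y$ and $b\in B_K$, the formula for the kernel shows that $\pi_z(b)$
is the direct sum of its compressions to the connected components of
$\{t : z+t\in K\}$, together with a zero operator. For $z\in K$, let
$\rho_z(b)$ be the block of the component containing $0$ (which is zero if that
component is a point). Every block is a translate of one of this form, so
\begin{equation}\label{eq:blocks}
 \|b\|=\sup_{z\in K}\|\rho_z(b)\|,\qquad\text{and moreover}\qquad
 \rho_z(gb)=g(q(z))\,\rho_z(b).
\end{equation}

Fix $y\in K$ and put $x=q(y)$. Choose $s<0<s'$ with $y+s,\,y+s'\notin K$. Let
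$J=[s,s']$, and let $O$ be the open set of all $z\in Y$ with
$z+s,\,z+s'\notin K$. For $z\in O$, each component of $\{t : z+t\in K\}$ lies
in $J$ or is disjoint from $J$. Compressing $\pi_z$ to $L^2(J)$ therefore gives
a $*$-homomorphism $\sigma_z$ on $B_K$. The operators $\sigma_z(b)$ are compact
and depend norm continuously on $z$. Indeed, by density it is enough to check
this for $b\in C_c(Y\times\R)$, where their kernels are jointly continuous on
$O\times J\times J$. We finish the proof by showing that
\[
 \ker\sigma_y\subseteq\overline{C_0(X_K\setminus\{x\})B_K},
\]
so that the fiber at $x$ is a quotient of $\sigma_y(B_K)$.

Let $b\in\ker\sigma_y$ and $\eps>0$. The set
$O'=\{z\in O : \|\sigma_z(b)\|<\eps\}$ is an open neighborhood of $y$. The set
$V=K\cap(O'+J)$ is open in $K$. It is a union of arcs, because a segment in $K$
cannot pass through $z+s$ or $z+s'$ when $z\in O$. Hence $q(V)$ is an open
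neighborhood of $x$. For $p\in V$, the operator $\rho_p(b)$ is a translate of a
block of $\sigma_z(b)$ for some $z\in O'$, so $\|\rho_p(b)\|<\eps$. Choose a
continuous $g\colon X_K\to[0,1]$ with $g(x)=1$ which vanishes outside $q(V)$.
Then $\|gb\|\le\eps$ by \eqref{eq:blocks}, while
$b-gb\in C_0(X_K\setminus\{x\})B_K$.
\end{proof}

\section{The main result}\label{sec:main}

\begin{thm}\label{thm:main}
Let $Y$ be a locally compact Hausdorff space of finite covering dimension $d$,
equipped with a continuous flow. Then
\[
 \dimnuc(C_0(Y)\rtimes\R)\le4d+3 .
\]
In particular, $\dimnuc(C_0(Y)\rtimes\R)\le(d+1)(5d+7)-1$.
\end{thm}

\begin{proof}
The flow extends to the one-point compactification $Y^+$, fixing the point at
infinity, and $C_0(Y)\rtimes\R$ is an ideal in $C(Y^+)\rtimes\R$. Compact
subsets of $Y$ are closed and so have dimension at most $d$. Thus
$\dim Y^+\le d$ by (D2), and by (N2) we may assume that $Y$ is compact.

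Let $F\subseteq C_c(Y\times\R)$ be a finite set with $\|b\|_1\le1$ for all
$b\in F$, and let $0<\eps<1$. We will find a $4(d+1)$-colored map on
$B=C(Y)\rtimes\R$ which is within $4\eps$ of the identity on $F$. Choose $r>0$
so that the elements of $F$ are supported in $Y\times[-r,r]$, and set
\[
 L=15r/\eps,\qquad R=(3d+5)L .
\]

Proposition~\ref{prop:short} provides a $(1/L)$-flat function
$u\colon Y\to[0,\pi/2]$ supported in $Y_{>R}$, and a $2(d+1)$-colored map
$\theta_0\colon B\to B$ with $\|\theta_0(b)-\cos(u)\,b\cos(u)\|<\eps$ for
$b\in F$. Apply Proposition~\ref{prop:osc} to the compact set
$K=\supp u+[-r,r]\subseteq Y_{>R}$ to obtain a function $v$. Let
$\chi\colon[0,1]\to[0,\pi/2]$ be $0$ on $[0,\frac14]$, $\pi/2$ on
$[\frac34,1]$, and linear in between. Define
\[
 h_0=\cos u,\qquad h_1=\sin u\,\sin(\chi\circ v),\qquad
 h_2=\sin u\,\cos(\chi\circ v).
\]
Then $h_0^2+h_1^2+h_2^2=1$, and each $h_j$ is $(5/L)$-flat, as $1+\pi<5$. By
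\eqref{eq:comm}, for $b\in F$ we have
\begin{equation}\label{eq:split}
 \Big\|b-\sum_{j=0}^2h_jbh_j\Big\|
 =\Big\|\sum_{j=0}^2h_j[h_j,b]\Big\|\le\frac{15r}{L}=\eps .
\end{equation}

For $j=1,2$, put $K_j=\supp h_j+[-r,r]\subseteq K$. We have $v\ge\frac14$ on
$\supp h_1$ and $v\le\frac34$ on $\supp h_2$. Since $v$ is $(1/L)$-flat and
$r/L<\frac14$, it follows that $v>0$ on $K_1$ and $v<1$ on $K_2$. But $v$ takes
both values $0$ and $1$ on the closure of any orbit contained in $K$. Hence
neither of the compact sets $K_1$, $K_2$ contains an orbit.

Let $j\in\{1,2\}$ and $b\in F$. If $(h_jbh_j)(y,t)\neq0$, then $y\in\supp h_j$
and $|t|\le r$, so $(y,t)\in G_{K_j}$. Thus $h_jbh_j\in B_{K_j}$. By
Proposition~\ref{prop:arcs}, there is a $(d+1)$-colored map on $B_{K_j}$ which
is within $\eps$ of the identity on $h_jFh_j$. Extend its maps into finite
dimensional algebras to $B$ by Arveson's theorem, and precompose with
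$b\mapsto h_jbh_j$. This gives a $(d+1)$-colored map $\theta_j\colon B\to B$
with $\|\theta_j(b)-h_jbh_j\|<\eps$ for $b\in F$.

The map $\theta_0+\theta_1+\theta_2$ is $4(d+1)$-colored, and by
\eqref{eq:split} it is within $4\eps$ of the identity on $F$.
\end{proof}

The improved bound carries over to the application given in \cite{HW21}.

\begin{cor}\label{cor:foliation}
Let $\mathcal F$ be an orientable line foliation of a second countable locally
compact Hausdorff space $Y$ of covering dimension $d$, and let $G_{\mathcal F}$
be its holonomy groupoid. Then $\dimnuc(C^*(G_{\mathcal F}))\le4d+3$.
\end{cor}

\begin{proof}
It is shown in \cite[Section~10]{HW21} that $C^*(G_{\mathcal F})$, formed with
the Haar system constructed there, is a quotient of $C_0(Y)\rtimes\R$ for a
flow whose orbits are the leaves of $\mathcal F$. Apply Theorem~\ref{thm:main}
and (N2).
\end{proof}

\end{document}
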